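\documentclass{amsart}
\usepackage{amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Nuttall's asymptotics without special functions]{Hilbert, Montel, Pad\'e, and Stieltjes: Nuttall's asymptotics without special functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'{\i}nez-Finkelshtein, Rakhmanov and Suetin, extending work of Nuttall, found the strong asymptotics of the denominators and remainders of the diagonal Pad\'e approximants to $\prod_j(z-a_j)^{\alpha_j}$. The known proofs use the Liouville--Green method or the steepest descent analysis of a matrix Riemann--Hilbert problem. We give an elementary proof with the same error $\OO(1/n)$. The Airy and Bessel parametrices are replaced by one estimate for the kernel $1/(x+t)$ of Hilbert's inequality. A normal families argument then gives both the existence of the leading term and the rate. The Riemann surface is needed only to write the answer in closed form.
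\end{abstract}

\maketitle

\section{Pad\'e approximants and generalized Jacobi polynomials}

By a theorem of Stahl \cite{Stahl}, the diagonal Pad\'e approximants to a function with finitely many branch points converge in capacity outside a system of cuts of minimal capacity. Uniform convergence can be destroyed by a few wandering poles, and to locate them one needs strong asymptotics of the denominators. Nuttall \cite{N84} conjectured that the leading term solves a scalar boundary value problem on the cuts. In \cite{N86} he confirmed this for products $\prod(z-a_j)^{\alpha_j}$ with three branch points.

Mart\'{\i}nez-Finkelshtein, Rakhmanov and Suetin \cite{MRS} obtained the asymptotics for such products with error $\OO(1/n)$, in two forms. For any number of branch points, under a non-degeneracy assumption, they combined Laguerre's differential equation, the Liouville--Green approximation and Stahl's theorem \cite[Theorem 3.12]{MRS}. For three points they used the Deift--Zhou method \cite{DZ}, with Bessel and Airy parametrices \cite[Theorem 5.11]{MRS}. Aptekarev and Yattselev \cite{AY} independently applied the latter method to a wider class of functions; see also \cite{BarY}.

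Local parametrices are unnecessary when the jump of the function blows up like an inverse square root at all endpoints and triple points of the cuts \cite{Sue,BY,Y}. This does not cover the products above, whose jump is bounded at the triple points. Piorkowski \cite{Pio} showed that parametrices can also be avoided if an a priori estimate of the exact solution is known. For positive weights on an interval he drew such an estimate from Szeg\H{o}'s theorem, which is not available for non-Hermitian orthogonality.

In this paper we prove both theorems of \cite{MRS} by means of an a priori estimate that is purely local. At each vertex of the cuts the problem splits into scalar equations with the kernel $\sigma/(\pi(x+t))$. Here $\sigma=\cos\pi\alpha_j$ at an endpoint and $\sigma=\pm1/2$ at a triple point. The constant in Hilbert's inequality is $\pi$, so all these equations are contractive, and we never have to solve them.

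Several ingredients are borrowed. The scalar problem and the Wronskian $h_n$ come from \cite{N84,N86}. Our function $X_n$ is what the opening of lenses in \cite{DZ} produces, and conditions on limit points like the one in Theorem \ref{thm:main} appear in \cite{AY}. Equation \eqref{stieltjes} is a truncated form of Boyd's representation of the Macdonald function as a Stieltjes transform \cite{Boyd}. Integral equations with similar kernels were used to construct a local model for Freud weights \cite{KM,WZ}, and in prediction theory \cite{CK}. What we add is the approximate maximum principle of Lemma \ref{lem:max} and the derivation of the whole theorem from it by compactness.

\section{Setting of the problem}\label{sec:setting}

Let $a_1,\dots,a_p$, $p\ge3$, be distinct points of $\C$. Let $\alpha_1,\dots,\alpha_p$ be real numbers with sum $0$, such that no non-empty proper subset of them has an integer sum. For $p=3$ this just means $\alpha_j\notin\Z$. Put
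\[
A(z)=\prod_{j=1}^p(z-a_j),\qquad f(z)=\prod_{j=1}^p(z-a_j)^{\alpha_j},\quad f(\infty)=1 .
\]
By linear algebra there are polynomials $P_n$ and $Q_n\not\equiv0$ of degree at most $n$ with
\begin{equation}\label{pade}
R_n:=Q_nf-P_n=\OO(z^{-n-1}),\qquad z\to\infty .
\end{equation}
We take any such pair, for instance the relatively prime one. We do not assume that $n$ is a normal index.

The only geometric input is the classical solution of Chebotarev's problem; see \cite[Ch.~IV]{Gol} and \cite[Ch.~1]{Kuz}.

\begin{theorem}[Gr\"otzsch, Lavrentiev]
There is a unique continuum $\Gamma$ of minimal capacity containing $a_1,\dots,a_p$. Its complement $D=\overline\C\setminus\Gamma$ is a simply connected domain. A conformal map $\Phi(z)=cz+\OO(1)$ of $D$ onto the exterior of the unit disk satisfies
\[
T^2=V/A,\qquad\text{where } T:=\Phi'/\Phi,\quad V(z)=\prod_{k=1}^{p-2}(z-v_k),
\]
for certain points $v_k\in\Gamma$. The set $\Gamma$ consists of the zeros of $AV$ and finitely many trajectories of $-(V/A)\,dz^2$ joining them.
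\end{theorem}

As in \cite{MRS}, we work in the case of maximal genus, that is, \emph{the zeros of $AV$ are simple}. This always holds for three non-collinear points. Then $\Gamma$ is a tree whose \emph{vertices} are the endpoints $a_j$ and the triple points $v_k$. We orient its open \emph{edges}, and mark the left and right boundary values by $+$ and $-$. The edge $\Gamma_j$ that ends at $a_j$ is oriented away from $a_j$.

Let $w=AT$, so that $w^2=AV$, and fix $f^{1/2}$ in $D$ by $f^{1/2}(\infty)=1$. On each edge $e$ we have $T_+=-T_-$, and the quantities
\[
\kappa_e=\Phi_+\Phi_-,\qquad t_e=\frac{f_+-f_-}{f_+^{1/2}f_-^{1/2}},\qquad s_{n,e}=t_e\kappa_e^{\,n}
\]
are constant. Here $|\kappa_e|=1$ and $t_e=\pm2i\sin\pi\beta\ne0$, where $\beta$ is the sum of the $\alpha_j$ over one component of $\Gamma\setminus e$. In particular, $t_e=-2i\sin\pi\alpha_j$ on $\Gamma_j$. The vectors $s_n=(s_{n,e})_e$ therefore lie on a compact torus.

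For $s$ on this torus let $\NN(s)$ be the linear space of pairs $(u,r)$ such that
\begin{enumerate}
\item[(N1)] $u$ and $r$ are holomorphic in $D$, and $r(\infty)=0$;
\item[(N2)] on each edge $e$ they have continuous boundary values, and $r_\pm=\pm s_eu_\mp$;
\item[(N3)] $u,r=\OO(|z-b|^{-1/4})$ at each vertex $b$.
\end{enumerate}
This is Nuttall's boundary value problem in normalized form. Indeed, if $s=s_n$ and
\begin{equation}\label{XR}
X=\Phi^nf^{-1/2}u,\qquad R=\Phi^{-n}f^{1/2}r,
\end{equation}
then (N2) is equivalent to
\begin{equation}\label{nuttall}
R_\pm=(f_\pm-f_\mp)X_\mp .
\end{equation}
Our goal is to prove that $(\Phi^{-n}f^{1/2}Q_n,\ \Phi^nf^{-1/2}R_n)$ lies within $\OO(1/n)$ of a solution of (N1)--(N3), and to compute that solution.

For $p>3$ the result of \cite{MRS} is conditional. Let $h_n$ be the monic polynomial proportional to
\begin{equation}\label{wronskian}
\frac Af\big((Q_nf)'R_n-Q_nfR_n'\big)=A\Big(Q_nP_n'-Q_n'P_n-\frac{f'}{f}P_nQ_n\Big).
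\end{equation}
This expression is not identically zero because $f$ is not rational, and $\deg h_n\le p-2$ by \eqref{pade}.

\begin{assumption}\label{ass}
For $n$ in an infinite set $\Lambda\subset\N$ the polynomial $h_n$ has $p-2$ zeros, which stay bounded, and stay away from each other and from the zeros of $AV$.
\end{assumption}

This is \cite[Assumption 3.3]{MRS}, where it is imposed for all large $n$ and is written with polynomials $V_n\to V$ in place of $V$.

Sections \ref{sec:local} and \ref{sec:global} contain the whole asymptotic analysis, which ends with Theorem \ref{thm:main}. In Sections \ref{sec:explicit} and \ref{sec:three} we rewrite the leading term in the two forms given in \cite{MRS}.

\section{Hilbert and Stieltjes, or an estimate in a slit disk}\label{sec:local}

Let $\Delta_\rho=\{0<|\xi|<\rho,\ |\arg\xi|\le\pi\}$ be the slit disk, with both banks of the slit included and regarded as distinct. A function is \emph{analytic on} $\Delta_\rho$ if it is continuous there and holomorphic inside. Throughout this section, $\phi_n$ are analytic on $\Delta_{3\delta}$ and locally uniformly bounded in $\Delta_{3\delta}\cap\{|\xi|>\delta\}$.

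\begin{lemma}\label{lem:hilbert}
Suppose that, with a constant $|\sigma|<1$,
\begin{equation}\label{jump}
\phi_n(xe^{\pi i})-\phi_n(xe^{-\pi i})=2i\sigma e^{-2nx}\phi_n(x),\qquad 0<x<3\delta,
\end{equation}
and that $\phi_n(\xi)=\OO(|\xi|^{-1/2})$ as $\xi\to0$ for each fixed $n$. Then the $\phi_n$ are locally uniformly bounded in $\Delta_{3\delta}$, and there are functions $g_n$, holomorphic in the full disk $|\xi|<2\delta$, such that
\begin{equation}\label{almost}
\phi_n=g_n+\OO(1/n)\quad\text{locally uniformly in }\Delta_{2\delta}.
\end{equation}
\end{lemma}

\begin{proof}
Cauchy's formula in $\Delta_{2\delta}$ gives
\begin{equation}\label{stieltjes}
\phi_n(\xi)=g_n(\xi)-\frac\sigma\pi\int_0^{2\delta}\frac{e^{-2nt}\phi_n(t)}{t+\xi}\,dt,
\qquad g_n(\xi)=\frac1{2\pi i}\oint_{|t|=2\delta}\frac{\phi_n(t)\,dt}{t-\xi},
\end{equation}
and the $g_n$ are locally uniformly bounded in $|\xi|<2\delta$. The number
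\[
M_n=\sup_{0<x\le2\delta}x^{1/2}e^{-nx}|\phi_n(x)|
\]
is finite. We estimate it by \eqref{stieltjes} for $x\le3\delta/2$, and by the boundedness of $\phi_n$ for larger $x$. Since
\[
x^{1/2}e^{-nx}\le n^{-1/2}\qquad\text{and}\qquad\int_0^\infty\frac{t^{-1/2}\,dt}{t+x}=\pi x^{-1/2},
\]
we get $M_n\le Cn^{-1/2}+|\sigma|M_n$. Thus $M_n=\OO(n^{-1/2})$, and
\[
\int_0^{2\delta}e^{-2nt}|\phi_n(t)|\,dt\le M_n\int_0^\infty t^{-1/2}e^{-nt}\,dt=\OO(1/n).
\]
This proves \eqref{almost} away from the slit. In particular, the $\phi_n$ are uniformly bounded near each $x_0\in(0,2\delta)$. For $\xi$ close to $-x_0$, indent the path in \eqref{stieltjes} by a small fixed semicircle centered at $x_0$, on the side opposite to $-\xi$. The integrand is exponentially small on this semicircle, so \eqref{almost} holds up to the banks. Local boundedness follows from \eqref{almost}.
\end{proof}

Large exponents are reduced to small ones by differentiation.

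\begin{lemma}\label{lem:power}
The conclusions of Lemma \ref{lem:hilbert} also hold if
\begin{equation}\label{type}
\phi_n(\xi)=e^{n\xi}\big(\xi^{1/2+\nu}E_n(\xi)+\xi^{1/2-\nu}F_n(\xi)\big),
\end{equation}
where $\nu>0$ is a fixed non-integer and $E_n$, $F_n$ are even and holomorphic in $|\xi|<3\delta$.
\end{lemma}

\begin{proof}
Such functions satisfy \eqref{jump} with $\sigma=\cos\pi\nu$, so for $\nu<1$ Lemma \ref{lem:hilbert} applies directly. For $\nu>1$ it applies to $\xi^{2l}\phi_n$ with a large integer $l$. Hence the $\phi_n$ are locally uniformly bounded in $\Delta_{3\delta}$. Identity \eqref{jump} remains true for complex $x$, and extends this bound to $|\arg\xi|\le3\pi/2$. By Cauchy's estimates,
\[
\widetilde\phi_n:=-\frac1n\,e^{n\xi}\xi^{1/2-\nu}\big(\xi^{\nu-1/2}e^{-n\xi}\phi_n\big)'
=\phi_n-\frac1n\Big(\phi_n'+\frac{\nu-1/2}{\xi}\,\phi_n\Big)
\]
equals $\phi_n+\OO(1/n)$ locally uniformly in $\Delta_{3\delta}$. Moreover,
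\[
(\xi^{2\nu}E_n+F_n)'=\xi^{2\nu-1}(2\nu E_n+\xi E_n')+\xi\cdot(F_n'/\xi),
\]
so $\widetilde\phi_n$ has the form \eqref{type} with $\nu-1$ in place of $\nu$. Induction on the integer part of $\nu$ finishes the proof.
\end{proof}

\section{Montel and Pad\'e, or asymptotics by compactness}\label{sec:global}

\subsection{An almost solution of Nuttall's problem}

From every vertex draw all the curves $\arg\Phi=\text{const}$ that lead to infinity. These \emph{rays} divide $D$ into \emph{sectors}, each adjacent to one side of one edge. Continuing $f$ into a sector $S$ across its edge gives $\lambda_Sf$, with a constant $\lambda_S\ne1$. The same continuation turns $R_n$ into $\lambda_SQ_nf-P_n=(\lambda_S-1)fX_n$, where
\[
X_n:=Q_n+\frac{R_n}{(\lambda_S-1)f}\quad\text{in }S.
\]
Thus $(X_n,R_n)$ satisfies \eqref{nuttall} exactly. Let $\psi_n=(\tilde u_n,\tilde r_n)$ be the pair that corresponds to it by \eqref{XR}:
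\begin{equation}\label{psi}
\tilde r_n=\Phi^nf^{-1/2}R_n,\qquad
\tilde u_n=q_n+\frac{\Phi^{-2n}\,\tilde r_n}{\lambda_S-1},\qquad q_n:=\Phi^{-n}f^{1/2}Q_n .
\end{equation}
Both $q_n$ and $\tilde r_n$ are holomorphic in $D$, $\tilde r_n(\infty)=0$, and $\psi_n$ satisfies (N2) with $s=s_n$. Only the jumps of $\tilde u_n$ on the rays and the behavior at the vertices keep $\psi_n$ out of $\NN(s_n)$.

Let $b$ be a vertex with $m\in\{1,3\}$ edges. Choose a conformal coordinate $\zeta$ at $b$ with $\zeta^m=(\int_b^zT\,dt)^2$. Near $b$ the tree is $\{\zeta^m\le0\}$ and the rays are $\{\zeta^m>0\}$. Also,
\begin{equation}\label{green}
\log|\Phi|=|\Re\zeta^{m/2}| .
\end{equation}
Fix a small $\delta>0$, so that the disks $O_b=\{|\zeta|^{m/2}<3\delta\}$ have disjoint closures and lie inside the curve $|\Phi|=2$. For a pair $\Theta=(u,r)$ put $|\Theta|=\max(|u|,|r|)$. Let $\|\Theta\|$ be the supremum of $|\Theta|$ outside the smaller disks $\{|\zeta|^{m/2}<\delta\}$. We scale $Q_n$ so that
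\[
\|\psi_n\|=1 .
\]

\subsection{An approximate maximum principle}

\begin{lemma}\label{lem:max}
Let $\Theta=y\psi_n+\Psi$, with $y\in\C$ and $\Psi\in\NN(s_n)$. Then, locally uniformly in $O_b\setminus\{b\}$,
\begin{equation}\label{max}
|\Theta(z)|\le C\,\|\Theta\|\,|z-b|^{-1/4}+|y|\,\OO(1/n),
\end{equation}
with constants independent of $n$, $y$ and $\Psi$.
\end{lemma}

\begin{proof}
Write $|\cdot|_\rho$ for the supremum over the circle $|\zeta|^{m/2}=\rho$ or $|\xi|=\rho$. We shall attach to $\Theta$, linearly, a vector $\phi$ of $m$ functions analytic on $\Delta_{3\delta}$, so that
\begin{enumerate}
\item[(a)] $C^{-1}\rho^{1/(2m)}|\Theta|_\rho\le|\phi|_\rho\le C\rho^{-1/2}|\Theta|_\rho$;
\item[(b)] for $\Theta=\Psi$, the entries of $\phi$ are holomorphic in the full disk;
\item[(c)] for $\Theta=\psi_n$, they satisfy \eqref{almost}.
\end{enumerate}
This suffices. By (b) and (c), $\phi=g+|y|\,\OO(1/n)$ with $g$ holomorphic in $|\xi|<2\delta$. The maximum principle gives $|g|_\rho\le|g|_\delta$ for $\rho\le\delta$, and (a) turns this into \eqref{max}, because $\rho^{1/(2m)}=|\zeta|^{1/4}$. For $\rho\ge\delta$ there is nothing to prove. Note also that, for $\Theta=\psi_n$, (a) supplies the boundedness assumed in Section \ref{sec:local}.

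Let $(X,R)$ correspond to $\Theta=(u,r)$ by \eqref{XR}. By \eqref{nuttall}, $R$ continues analytically across any edge into the sector $S$ behind it, where it becomes $(\lambda_S-1)fX$.

\emph{An endpoint $b=a_j$.} Put $\alpha=\alpha_j$ and $\zeta=\xi^2$, so that $O_b\setminus\Gamma$ is the half-disk $\Re\xi>0$. Define there
\[
\phi(\xi)=\xi^{1/2}e^{n\xi}f^{-1/2}R,
\]
and continue $\phi$ analytically to $\Delta_{3\delta}$. A full turn around $b$ multiplies $f^{1/2}$ by $e^{\pm\pi i\alpha}$ and carries $R$ to $(e^{\pm2\pi i\alpha}-1)fX$. Hence, for $\Re\xi>0$ and $\mp\Im\xi\ge0$,
\[
\phi(e^{\pm\pi i}\xi)=-2\sin(\pi\alpha)\,\xi^{1/2}e^{-n\xi}f^{1/2}X .
\]
By \eqref{green}, the moduli of these two expressions are $|\xi|^{1/2}|r|$ and $2|\sin\pi\alpha|\,|\xi|^{1/2}|u|$, which gives (a). If $\Theta=\Psi$, then $X$ has no jump on the ray, so $\phi$ has none on the slit. It is bounded by (N3), and (b) follows. If $\Theta=\psi_n$, then $f^{-1/2}R=Q_nf^{1/2}-P_nf^{-1/2}$. Here $P_n$, $Q_n$ and $\xi^{\mp\alpha}f^{\pm1/2}$ are even holomorphic functions of $\xi$, so Lemma \ref{lem:power} with $\nu=|\alpha|$ gives (c).

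\emph{A triple point.} Let $\omega=e^{2\pi i/3}$. The set $O_b\setminus\Gamma$ consists of the wedges $D_j=\{|\arg(\omega^{-j}\zeta)|<\pi/3\}$, $j\in\Z/3\Z$, and a ray bisects each of them. Let $f_j$ be the holomorphic extension of $f|_{D_j}$ to $O_b$. The three functions $f_j$ are distinct constant multiples of one zero-free function. Put
\[
Y_j=(f_{j+1}-f_{j-1})R\quad\text{in }D_j,
\]
and continue $Y_j$, as a function of $\zeta$, across both edges of $D_j$ up to the neighboring rays. In the half of $D_j$ adjacent to $D_{j\pm1}$ we then have
\begin{equation}\label{Y}
Y_{j\pm1}=\pm(f_{j+1}-f_j)(f_{j-1}-f_j)X .
\end{equation}
Define $\phi=(\phi^0,\phi^1,\phi^2)$ by a discrete Fourier transform:
\[
\phi^k(\xi)=\xi^{k/3-1/2}e^{n\xi}\sum_j\omega^{-jk}\,Y_j(\omega^j\xi^{2/3}).
\]
By \eqref{green} and \eqref{Y}, $|e^{n\xi}Y_j(\omega^j\xi^{2/3})|$ is comparable, uniformly in $n$, to the value of $|r|$ at $\zeta=\omega^j\xi^{2/3}$ if $\Re\xi\ge0$, and to that of $|u|$ if $\Re\xi\le0$. In either case these points sweep out a whole circle as $j$ and $\arg\xi$ vary. The transform is invertible and $-1/2\le k/3-1/2\le1/6$, so (a) holds.

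For $\xi=xe^{\pm\pi i}$ we have $\xi^{2/3}=\omega^{\pm1}x^{2/3}$. Shifting the index $j$, and using $e^{\pm\pi i(k/3-1/2)}\omega^{\pm k}=\mp i(-1)^k$, we find
\[
\phi^k(xe^{\pi i})-\phi^k(xe^{-\pi i})
=-i(-1)^kx^{k/3-1/2}e^{-nx}\sum_j\omega^{-jk}(Y_{j-1}+Y_{j+1})(\omega^jx^{2/3}).
\]
If $\Theta=\Psi$, then $X$ has no jump on the rays, and the right side vanishes by \eqref{Y}. Also $\phi^k=\OO(|\xi|^{-2/3})$ by (a) and (N3), so the origin is a removable singularity. This is (b).

If $\Theta=\psi_n$, then $Y_j=(f_{j+1}-f_{j-1})(Q_nf_j-P_n)$. These functions are holomorphic at $b$, so $\phi^k=\OO(|\xi|^{-1/2})$. Their sum is zero, so $Y_{j-1}+Y_{j+1}=-Y_j$, and the last display is \eqref{jump} with $\sigma=(-1)^k/2$. Lemma \ref{lem:hilbert} gives (c).
\end{proof}

\subsection{Compactness and uniqueness}

\begin{lemma}\label{lem:montel}
Suppose that, along a sequence of indices $n\to\infty$,
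\[
s_n\to s,\qquad \Theta_n\in y_n\psi_n+\NN(s_n),\qquad y_n=o(n),\qquad\|\Theta_n\|=1 .
\]
Then a subsequence of $\Theta_n$ converges, uniformly outside any neighborhood of the vertices, to an element of $\NN(s)$ of norm $1$.
\end{lemma}

\begin{proof}
By \eqref{max}, both $\Theta_n$ and $\psi_n$ are locally uniformly bounded off the vertices. By \eqref{psi}, on compact subsets of $D$ the pair $\Theta_n$ differs from a holomorphic pair by $\OO(|y_n||\Phi|^{-2n})=o(1)$. Near a point of an edge, (N2) continues each entry of $\Theta_n$ across the edge as a bounded multiple of the other entry. So Montel's theorem applies near every point of $\overline\C$ other than a vertex. The limit inherits (N1) and (N2), and \eqref{max} gives (N3).
\end{proof}

\begin{lemma}\label{lem:unique}
If $0\ne(u,r)\in\NN(s)$, then $H=wur$ is a non-zero polynomial of degree at most $p-2$. If its zeros are simple and $\deg H\ge p-3$, then $\dim\NN(s)=1$. For $p=3$ this is always the case.
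\end{lemma}

\begin{proof}
By (N2), neither $u$ nor $r$ vanishes identically, and $H$ has no jumps. It is bounded at the vertices and is $\OO(z^{p-2})$ at infinity, which proves the first claim. Let $(\hat u,\hat r)$ be another solution and $\hat H=w\hat u\hat r$. The function $u\hat r-\hat ur$ has no jumps, is $\OO(|z-b|^{-1/2})$ at the vertices and vanishes at infinity, so it is zero. Hence $J=wu\hat r=w\hat ur$ has no jumps either. It is a polynomial, and $J^2=H\hat H$. Since $H$ has simple zeros, $J=LH$ for a polynomial $L$. Then $\hat H=L^2H$ forces $L$ to be constant, and $(\hat u,\hat r)=L\,(u,r)$.
\end{proof}

\subsection{The asymptotic formula}

Call an infinite set $\Lambda\subset\N$ \emph{regular} if $\dim\NN(s)\le1$ for every limit point $s$ of the sequence $(s_n)_{n\in\Lambda}$.

\begin{theorem}\label{thm:main}
\textup{(i)} For every $n$ there is $(u_n,r_n)\in\NN(s_n)$ with $\max_{|\Phi|=2}|u_n|=1$.

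\textup{(ii)} Let $\Lambda$ be regular. For large $n\in\Lambda$ this pair is unique up to a constant factor, and with a suitable normalization of $Q_n$,
\begin{equation}\label{main}
Q_n=\frac{\Phi^n}{f^{1/2}}\big(u_n+\OO(1/n)\big),\qquad
R_n=\frac{f^{1/2}}{\Phi^n}\big(r_n+\OO(1/n)\big),\qquad n\in\Lambda,
\end{equation}
locally uniformly in $\overline\C\setminus\Gamma$.

\textup{(iii)} If $p=3$, then $\N$ is regular. For any $p$, a set $\Lambda$ satisfying Assumption \ref{ass} is regular.
\end{theorem}

\begin{proof}
(i) By the pigeonhole principle there are $n_k\to\infty$ with $\kappa_e^{n_k}\to1$ for all $e$, so that $s_{n+n_k}\to s_n$. Lemma \ref{lem:montel}, applied to $\psi_{n+n_k}$, yields a non-zero element of $\NN(s_n)$.

(ii) Take $\Psi_n\in\NN(s_n)$ with $\|\Psi_n\|=1$, and let
\[
\varepsilon_n=\|\psi_n-c_n\Psi_n\|
\]
be the distance from $\psi_n$ to the line $\C\Psi_n$. Suppose that $n\varepsilon_n\to\infty$ along a subsequence of $\Lambda$, on which we may assume $s_n\to s$. The pairs $\Theta_n=(\psi_n-c_n\Psi_n)/\varepsilon_n$ have norm $1$ and lie at distance $1$ from $\C\Psi_n$. Since $1/\varepsilon_n=o(n)$, Lemma \ref{lem:montel} applies to both $\Theta_n$ and $\Psi_n$. Their limits $\Theta,\Psi\in\NN(s)$ have norm $1$, and $\Theta$ lies at distance $1$ from $\C\Psi$. This contradicts regularity. Hence $\varepsilon_n=\OO(1/n)$ and $|c_n|\to1$.

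The same argument, with an element of $\NN(s_n)\setminus\C\Psi_n$ in place of $\psi_n$ and with $y_n=0$, shows that $\dim\NN(s_n)=1$ for large $n\in\Lambda$.

By \eqref{max}, $\psi_n-c_n\Psi_n=\OO(1/n)$ outside any neighborhood of the vertices. By Lemma \ref{lem:montel}, every subsequence of $\Psi_n$ has a non-zero solution as a limit point. So the maximum of the first entry of $\Psi_n$ on $|\Phi|=2$ is bounded above and away from zero, and we may pass to the normalization in (i). Now \eqref{psi} gives \eqref{main}.

(iii) The case $p=3$ is contained in Lemma \ref{lem:unique}. In general, expression \eqref{wronskian} equals $2n\,wq_n\tilde r_n+A(q_n'\tilde r_n-q_n\tilde r_n')$. Thus, with certain constants $\ell_n$,
\begin{equation}\label{hH}
\ell_nh_n=wq_n\tilde r_n+\OO(1/n)\quad\text{on }|\Phi|=2 .
\end{equation}
Given a limit point $s$, choose a subsequence of $\Lambda$ along which $\psi_n$ tends to a non-zero $(u,r)\in\NN(s)$. Then $\ell_nh_n\to H=wur\not\equiv0$. By Assumption \ref{ass}, $H$ has $p-2$ simple zeros, and Lemma \ref{lem:unique} applies.
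\end{proof}

\begin{remark}\label{rem:relative}
The sequences $u_n$ and $r_n$ are normal in $D$, and none of their limit functions vanishes identically. By Hurwitz's theorem, on a compact subset of $D$ each of them is bounded away from zero at any fixed spherical distance from its own zeros. There the errors in \eqref{main} can be written as factors $1+\OO(1/n)$.
\end{remark}

\section{Abel and Riemann, or the leading term in closed form}\label{sec:explicit}

It remains to take a logarithmic derivative. Let $\RR$ be the Riemann surface $w^2=AV$, of genus $p-2$. It consists of two copies of $D$ glued crosswise along the edges. We write $\bm z^{(1)}$ and $\bm z^{(2)}$ for the points over $z\in D$. The functions $w$ and $T$ keep their meaning on the first sheet and change sign on the second.

Let $\gamma$ be a closed path on $\RR$ that avoids the branch points and crosses the edges transversally. To each passage through an edge $e$ assign the factor $\pm s_e$ if it leads from the second sheet to the first, and $\pm1/s_e$ otherwise. The sign is that of the side of $e$ on which $\gamma$ lies in the second sheet. Let $\mu_s(\gamma)$ be the product of these factors.

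\begin{lemma}\label{lem:eta}
Put $\eta=d\log u$ on the first sheet and $\eta=d\log r$ on the second. This gives a bijection between the non-zero $(u,r)\in\NN(s)$, taken up to a constant factor, and the meromorphic differentials $\eta$ on $\RR$ such that:
\begin{enumerate}
\item[(1)] the poles of $\eta$ are simple, with residue $-1/2$ at each branch point, and residue $1$ at $\bm\infty^{(2)}$ and at some points $\bm z_1,\dots,\bm z_{p-2}$ (residues add if points coincide);
\item[(2)] $\exp\oint_\gamma\eta=\mu_s(\gamma)$ for every $\gamma$ as above that avoids the poles.
\end{enumerate}
The finite projections $z_k$ of the points $\bm z_k$ are the zeros of $H=wur$.
\end{lemma}

\begin{proof}
By (N2), continuation through an edge turns $r$ into $\pm s_eu$ and $u$ into $\pm r/s_e$. So $\eta$ is meromorphic off the branch points, and (2) holds. A small circuit on $\RR$ around a branch point $b$ crosses each of its $m$ edges twice, with total factor $(-1)^m=-1$. Hence $(z-b)^{1/4}u$ continues to a single-valued function near $b$ on $\RR$, which is holomorphic by (N3). This gives (1), where the number of the $\bm z_k$ is fixed by the residue theorem. The sum of $\eta$ over the two sheets is $d\log(H/w)$, which gives the last assertion.

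Conversely, given $\eta$, let $u$ and $r$ be exponentials of its primitives on the two sheets. By (1) they satisfy (N1) and (N3). The ratios $r_\pm/(\pm s_eu_\mp)$ are constant on each edge, and by (2) they are all equal. Rescaling $r$ makes them equal to $1$.
\end{proof}

Let $\eta_n$, $\bm z_{k,n}$ and $H_n$ correspond to $(u_n,r_n)$, and suppose that Assumption \ref{ass} holds. By \eqref{main} and \eqref{hH}, the coefficients of $H_n$ differ by $\OO(1/n)$ from those of a multiple of $h_n$. No subsequence of $H_n$ tends to zero, so the $z_{k,n}$ lie within $\OO(1/n)$ of the zeros of $h_n$. In particular, they are finite, distinct, and different from the vertices. The differential
\begin{equation}\label{dOmega}
d\Omega_n:=\eta_n+nT\,dz-\tfrac12\,d\log(H_n/w)
\end{equation}
has residues $\mp(n+1/2)$ at $\bm\infty^{(1)},\bm\infty^{(2)}$, residue $1/2$ at $\bm z_{k,n}$, and residue $-1/2$ at the other point over $z_{k,n}$. It has no other poles. The differentials $T\,dz/(z-v_k)$ form a basis of the holomorphic ones. Therefore, with certain constants $d_{k,n}$,
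\begin{equation}\label{Omega}
\Omega_n(z)=\int_{a_1}^z\bigg(n+\frac12+\sum_{k=1}^{p-2}\frac{d_{k,n}}{t-v_k}
+\frac12\sum_{k=1}^{p-2}\frac1{T(\bm z_{k,n})\,(t-z_{k,n})}\bigg)T(t)\,dt .
\end{equation}
In condition (2) the periods of $nT\,dz$ cancel the factors $\kappa_e^{\,n}$. As $s_0=(t_e)_e$, this condition becomes
\begin{equation}\label{periods}
\oint_\gamma d\Omega_n\equiv\log\mu_{s_0}(\gamma)-\frac12\oint_\gamma d\log\frac{H_n}{w}\pmod{2\pi i}.
\end{equation}
It is enough to impose it on the $2p-4$ cycles of a homology basis.

For example, let $\gamma$ be a thin counterclockwise loop around an arc that joins $a_i$ to $a_j$ in $D$ and avoids the $z_{k,n}$. Then $\mu_{s_0}(\gamma)=-(\sin\pi\alpha_i/\sin\pi\alpha_j)^{\pm1}$ and $\oint_\gamma d\log(H_n/w)=-2\pi i$, so
\begin{equation}\label{sines}
\oint_\gamma d\Omega_n\equiv\pm\log\frac{\sin\pi\alpha_i}{\sin\pi\alpha_j}\pmod{2\pi i}.
\end{equation}

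By Lemma \ref{lem:eta} and the uniqueness in Theorem \ref{thm:main}, system \eqref{periods} determines the parameters in \eqref{Omega}. Integrating \eqref{dOmega} on each sheet and using Remark \ref{rem:relative}, we arrive at the first theorem of \cite{MRS}.

\begin{theorem}\label{thm:general}
Let Assumption \ref{ass} hold. For large $n\in\Lambda$ let $\Omega_n$ be given by \eqref{Omega}, with $d_{k,n}$ and $\bm z_{k,n}$ determined by \eqref{periods}. Then, with non-zero constants $C_n$ and $C_n'$,
\[
Q_n=C_n\frac{h_n^{1/2}\,e^{\Omega_n}}{f^{1/2}(AV)^{1/4}}\big(1+\OO(1/n)\big),\qquad
R_n=C_n'\frac{(fh_n)^{1/2}\,e^{-\Omega_n}}{(AV)^{1/4}}\big(1+\OO(1/n)\big),
\]
uniformly on compact subsets of $\C\setminus\Gamma$, at any fixed distance from the zeros of $h_n$.
\end{theorem}

Here $H_n^{1/2}$, $(AV)^{1/4}$ and $\Omega_n$ are continued together, and $h_n^{1/2}$ is the branch of the form $\text{const}\cdot H_n^{1/2}(1+\OO(1/n))$. Near the zeros of $h_n$, which are also excluded in \cite[Theorem 3.4]{MRS}, one uses \eqref{main}.

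\section{Three branch points: the Chebotarev star}\label{sec:three}

Let $p=3$, so that \eqref{main} holds for all $n$ with no further assumption. Number the edges $\Gamma_1,\Gamma_2,\Gamma_3$ counterclockwise around the triple point, with indices modulo $3$, and write $s_{n,j}$ for the constant on $\Gamma_j$. By Lemma \ref{lem:eta}, $\eta_n$ has one free pole $\bm z_n=(z_n,w_n)$. If $z_n$ is finite, comparison of residues gives
\begin{equation}\label{eta3}
\eta_n=\bigg(-\frac{(AV)'}{4AV}+\frac1{2w}\Big(\frac{w+w_n}{z-z_n}+z\Big)+\frac{d_n}{w}\bigg)dz
\end{equation}
with a constant $d_n$.

Let $\mathfrak a_j$ be the lift of a thin clockwise loop around $\Gamma_j$ that passes $a_j$ on the first sheet. It leaves this sheet through $\Gamma_{j-1}$ and returns through $\Gamma_{j+1}$, so condition (2) reads
\begin{equation}\label{periods3}
\exp\oint_{\mathfrak a_j}\eta_n=-\frac{s_{n,j+1}}{s_{n,j-1}} .
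\end{equation}
The pair $(\mathfrak a_1,\mathfrak a_3)$ is a canonical homology basis. By Cauchy's theorem, the periods $\Pi_j=\oint_{\mathfrak a_j}dz/w=2\int_{\Gamma_j}dt/w_+$ have sum zero.

The differential $\hat\eta=\eta_n+\frac14d\log(AV)$ has residues $1$ at $\bm z_n$ and $-1$ at $\bm\infty^{(1)}$, and no other poles. Its $\mathfrak a_j$-period is $\log(s_{n,j+1}/s_{n,j-1})$ modulo $2\pi i$. Riemann's bilinear relation \cite[Ch.~III]{FK} states that
\[
2\pi i\int_{\bm\infty^{(1)}}^{\bm z_n}\frac{dz}w=\Pi_1\oint_{\mathfrak a_3}\hat\eta-\Pi_3\oint_{\mathfrak a_1}\hat\eta
\]
for a path that does not cross the two cycles. Hence
\begin{equation}\label{abel}
\int_{\bm\infty^{(1)}}^{\bm z_n}\frac{dz}w\equiv\frac1{2\pi i}\sum_{j=1}^3\Pi_j\log s_{n,j}\pmod{\Pi_1\Z+\Pi_3\Z}.
\end{equation}
On a torus this determines $\bm z_n$. Then \eqref{periods3} determines $\eta_n$, since a holomorphic differential with imaginary periods is zero.

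Finally, we normalize. If $\bm z_n$ stays away from $\bm\infty^{(1)}$, then $|u_n(\infty)|$ is bounded away from zero by Remark \ref{rem:relative}. By \eqref{main}, the coefficient of $z^n$ in $Q_n$ is then $c^nu_n(\infty)(1+\OO(1/n))$. Dividing by it, we obtain the second theorem of \cite{MRS}.

\begin{theorem}\label{thm:three}
Let $p=3$, and let $\bm z_n$ and $\eta_n$ be determined by \eqref{periods3} and \eqref{abel}. Consider the indices $n$ for which $\bm z_n$ lies outside a fixed neighborhood of $\bm\infty^{(1)}$. For all large such $n$ we have $\deg Q_n=n$, and for monic $Q_n$, locally uniformly in $\overline\C\setminus\Gamma$,
\begin{align*}
Q_n(z)&=\Big(\frac{\Phi(z)}c\Big)^n\frac1{f^{1/2}(z)}
\bigg[\exp\int_{\bm\infty^{(1)}}^{\bm z^{(1)}}\eta_n+\OO(1/n)\bigg],\\
R_n(z)&=\frac{f^{1/2}(z)}{(c\,\Phi(z))^n}
\bigg[\pm s_{n,2}\exp\int_{\bm\infty^{(1)}}^{\bm z^{(2)}}\eta_n+\OO(1/n)\bigg].
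\end{align*}
The first path lies on the first sheet. The second changes sheets once, entering the second sheet on the $\pm$ side of $\Gamma_2$.
\end{theorem}

\begin{remark}
The condition on $\bm z_n$ concerns only the monic normalization; at $\bm z_n=\bm\infty^{(1)}$ the integrals diverge. It is not displayed in \cite[Theorem 5.11]{MRS}, but the proof there needs it to keep the global parametrix bounded, and it is explicit in later work such as \cite{BarY}. Formula \eqref{main} holds for the remaining indices too. The restriction $\alpha_j>-1$ of \cite[Section 5]{MRS} is not needed here.
\end{remark}

\section{Taking stock, or comparison with the earlier formulas and proofs}

Let us first translate the notation. In \cite[Theorem 3.12]{MRS} the exponent is $N\mathcal H_n$, with $N=\sqrt{n(n+1)}=n+1/2+\OO(1/n)$. The three parts of \eqref{Omega} are, in the notation of that paper, $(n+1/2)G$, $\sum d_{k,n}u_k$ and $\frac12\sum\theta(\bm z_{k,n},\cdot)$. So $\Omega_n=N\mathcal H_n+\OO(1/n)$. Equations \eqref{periods} and \eqref{sines} are the exact form of the period conditions found there up to $\OO(1/n)$.

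For $p=3$ write $\eta_n=\eta_n^0-\Xi\,dz/w$, where $\eta_n^0$ has zero $\mathfrak a_3$-period. Define $F$ in $D$ by $F'/F=\Xi/w$, with $F_+F_-=s_{n,2}$ on $\Gamma_2$. The leading terms in the brackets of Theorem \ref{thm:three} become
\[
\frac{F(\infty)}{F(z)}\exp\int_{\bm\infty^{(1)}}^{\bm z^{(1)}}\eta_n^0
\qquad\text{and}\qquad
\pm F(\infty)F(z)\exp\int_{\bm\infty^{(1)}}^{\bm z^{(2)}}\eta_n^0 ,
\]
as in \cite[Theorem 5.11]{MRS}. The constants $t_j$ there have the opposite sign, which does not affect \eqref{periods3} or \eqref{abel}. The two forms of the asymptotics agree with each other and with Nuttall's conjecture by construction, since both were computed from (N1)--(N3).

As for the proofs, the Liouville--Green route needs Stahl's convergence theorem, the global trajectory structure of an $n$-dependent quadratic differential, and the asymptotics of the accessory parameters. The Riemann--Hilbert route needs a matrix global parametrix built by Jacobi inversion and bounded in $n$, Bessel and Airy parametrices matched to it, and the small norm theory. Theorem \ref{thm:main} uses none of these. Its proof rests on Cauchy's formula, the maximum principle and Montel's theorem, and even the solvability of Nuttall's problem comes out of the argument.

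The Riemann--Hilbert method does give more than the theorems proved here, namely asymptotics at the vertices themselves and more general weights \cite{AY}. Our argument also uses that the exponents are real, as they are in \cite{MRS}, through the inequality $|\cos\pi\alpha_j|<1$.

\begin{thebibliography}{99}

\bibitem{AY} A.~I. Aptekarev and M.~L. Yattselev, \emph{Pad\'e approximants for functions with branch points --- strong asymptotics of Nuttall--Stahl polynomials}, Acta Math. \textbf{215} (2015), 217--280.

\bibitem{BY} L. Baratchart and M.~L. Yattselev, \emph{Pad\'e approximants to certain elliptic-type functions}, J. Anal. Math. \textbf{121} (2013), 31--86.

\bibitem{BarY} A.~B. Barhoumi and M.~L. Yattselev, \emph{Non-Hermitian orthogonal polynomials on a trefoil}, arXiv:2303.17037.

\bibitem{Boyd} W.~G.~C. Boyd, \emph{Stieltjes transforms and the Stokes phenomenon}, Proc. Roy. Soc. London Ser. A \textbf{429} (1990), 227--246.

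\bibitem{CK} P. Chigansky and M. Kleptsyna, \emph{Asymptotic analysis of the finite predictor for fractional Gaussian noise}, arXiv:2504.01562.

\bibitem{DZ} P. Deift and X. Zhou, \emph{A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation}, Ann. of Math. \textbf{137} (1993), 295--368.

\bibitem{FK} H.~M. Farkas and I. Kra, \emph{Riemann Surfaces}, 2nd ed., Springer, 1992.

\bibitem{Gol} G.~M. Goluzin, \emph{Geometric Theory of Functions of a Complex Variable}, Amer. Math. Soc., 1969.

\bibitem{KM} T. Kriecherbauer and K.~T.-R. McLaughlin, \emph{Strong asymptotics of polynomials orthogonal with respect to Freud weights}, Int. Math. Res. Not. (1999), 299--333.

\bibitem{Kuz} G.~V. Kuz'mina, \emph{Moduli of Families of Curves and Quadratic Differentials}, Proc. Steklov Inst. Math. \textbf{139} (1982).

\bibitem{MRS} A. Mart\'{\i}nez-Finkelshtein, E.~A. Rakhmanov and S.~P. Suetin, \emph{Heine, Hilbert, Pad\'e, Riemann, and Stieltjes: a John Nuttall's work 25 years later}, Contemp. Math. \textbf{578} (2012), 165--193. Statements are numbered as in arXiv:1111.6139.

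\bibitem{N84} J. Nuttall, \emph{Asymptotics of diagonal Hermite--Pad\'e polynomials}, J. Approx. Theory \textbf{42} (1984), 299--386.

\bibitem{N86} J. Nuttall, \emph{Asymptotics of generalized Jacobi polynomials}, Constr. Approx. \textbf{2} (1986), 59--77.

\bibitem{Pio} M. Piorkowski, \emph{Riemann--Hilbert theory without local parametrix problems: applications to orthogonal polynomials}, arXiv:1910.00564.

\bibitem{Stahl} H. Stahl, \emph{The convergence of Pad\'e approximants to functions with branch points}, J. Approx. Theory \textbf{91} (1997), 139--204.

\bibitem{Sue} S.~P. Suetin, \emph{Uniform convergence of Pad\'e diagonal approximants for hyperelliptic functions}, Sb. Math. \textbf{191} (2000), 1339--1373.

\bibitem{WZ} R. Wong and Y.-Q. Zhao, \emph{Special functions, integral equations and a Riemann--Hilbert problem}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4367--4380.

\bibitem{Y} M.~L. Yattselev, \emph{Nuttall's theorem with analytic weights on algebraic S-contours}, J. Approx. Theory \textbf{190} (2015), 73--90.

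\end{thebibliography}

\end{document}
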